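\documentclass[10pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\begin{center}
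\large\bf Sanov's theorem for the entries of Haar orthogonal matrices
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.6cm}
\begin{center}
\begin{minipage}{0.8\textwidth}\footnotesize
We study large deviations of the empirical distribution of the entries of an $N\times N$ Haar orthogonal matrix. Earlier Sanov-type theorems treat $O(N)$ entries. We treat all $N^2$ of them, and show that the rate is exactly the relative entropy at every law of mean zero and variance one in a fixed smooth neighborhood of the Gaussian. The same holds for bi-orthogonally invariant matrices with arbitrary bounded singular values. We also obtain an explicit limit for Haar integrals with a nonlinear entrywise potential, and the exact lower-tail exponent of the entrywise $\ell^4$ norm on an interval below its typical value. Far from the Gaussian, the entropy formula is false for the whole matrix. For $m\times k$ blocks with $N\ll mk\ll N^2$, we prove a full large deviation principle with an explicit rate function.
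\end{minipage}
\end{center}
\vspace{1.5em}

\section{Introduction and main result}

Each entry of a large Haar orthogonal matrix is nearly Gaussian, but the entries are strongly dependent: there are $N^2$ of them, and they satisfy $N(N+1)/2$ equations. In this paper we ask how much of this dependence is visible in the probability that the entries have an atypical histogram. We work with the following class of matrices.

\begin{defn}[Invariant matrix]\label{def:inv}
Fix $K\geq1$ and let $M\equiv M(N)\geq N$. A random matrix $X\in\R^{M\times N}$ is \emph{$K$-invariant} if $O_1XO_2\overset{d}{=}X$ for all deterministic orthogonal $O_1,O_2$, and almost surely
\begin{equation}\label{norms}
\sum_{i,j}X_{ij}^2=MN,\qquad \|X\|\leq K\sqrt N .
\end{equation}
\end{defn}

Condition \eqref{norms} forces $M\leq K^2N$. The main example is $X=\sqrt N\,O$ with $O$ Haar distributed on $\mathrm O(N)$, for which $K=1$. Other examples are $\sqrt M$ times a uniform $N$-frame in $\R^M$, and $O_1\Sigma O_2$ with independent Haar factors and a deterministic $\Sigma$ obeying \eqref{norms}.

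For $Y\in\R^{m\times k}$, the empirical distribution of its entries is
\[
L_Y:=\frac1{mk}\sum_{i,j}\delta_{Y_{ij}} .
\]
We write $\gamma$ for the standard Gaussian law, $H(\cdot|\cdot)$ for relative entropy, $m_j(\nu)$ for the $j$-th moment of $\nu$, and $\cP_*$ for the set of probability measures on $\R$ with $m_1=0$ and $m_2=1$.

\subsection{Review of Gaussian approximation and large deviations for the entries}

The Gaussian approximation of a block of $\sqrt NO$ is a classical subject; see \cite{DF87,Jiang06} and the references there. By \cite{JM19}, an $m\times k$ block is close in total variation to a matrix of independent Gaussians when $mk=o(N)$, and this fails when $mk\asymp N$.

The known Sanov-type theorems stop at the same size. For one column, the large deviation principle (LDP) for the empirical distribution appears in \cite{BDG01}, and for part of a column in \cite{KLR22}. Kim and Ramanan \cite{KR23} treated a fixed number of columns. Tuchel \cite{Tuchel} proved that when $1\ll mk\ll N$, the empirical distribution of the block satisfies the LDP with speed $mk$ and rate $H(\cdot|\gamma)$, as it would for independent entries. In a different direction, Kabluchko and Prochno \cite{KP24} proved an LDP at speed $N$ for the unscaled matrix in the product topology, which describes entries of order one.

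At speed $N^2$, the problem is dual to the evaluation of
\begin{equation}\label{haarint}
\E\exp\Big(\sum_{i,j}U(X_{ij})\Big).
\end{equation}
Large-$N$ limits are known for spherical integrals \cite{GZ02}, and for Haar integrals whose exponent is the trace of a small noncommutative polynomial \cite{CGM09}. Spherical integrals give the large deviations of the $N$ diagonal entries of a conjugation invariant matrix \cite{BGH}. The exponent in \eqref{haarint} is of neither form, since $U$ acts entry by entry. Haar integrals with entrywise potentials also occur in the formal large deviation principle for sub-Gaussian Wigner matrices of \cite{Formal}. We are not aware of an earlier evaluation of the exponential growth rate of \eqref{haarint} for a non-quadratic $U$. This leaves the following questions.

\textit{Question 1}: What is the cost, at speed $N^2$, of a non-Gaussian distribution of all the entries? Does it depend on the singular values of the matrix?

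\textit{Question 2}: Can the relative entropy be the rate at every law in $\cP_*$?

\textit{Question 3}: What is the LDP for blocks with $N\ll mk\ll N^2$?

We answer Question 1 in a fixed neighborhood of $\gamma$, and we settle Questions 2 and 3.

\subsection{Main result}

For a continuous $U:\R\to\R$ that is bounded above by a quadratic polynomial, set
\[
\cF(U):=\sup_{\nu\in\cP_*}\Big\{\int U\,\dd\nu-H(\nu|\gamma)\Big\}.
\]
Let $W_p$ denote the $p$-Wasserstein distance.

\begin{thm}\label{thm:main}
For every $K\geq1$ there is $\eps_0>0$ with the following property. Let $X$ be $K$-invariant, and let $U\in C^2(\R)$ be independent of $N$ and satisfy
\begin{equation}\label{Ucond}
-\eps_0\ee^{|x|}\leq U''(x)\leq\eps_0,\qquad x\in\R .
\end{equation}

{\rm(i)} We have
\[
\lim_{N\to\infty}\frac1{MN}\log\E\exp\Big(\sum_{i,j}U(X_{ij})\Big)=\cF(U).
\]

{\rm(ii)} If $\nu:=\ee^U\gamma$ belongs to $\cP_*$, then for every fixed $p\geq1$,
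\[
\lim_{r\downarrow0}\limsup_{N\to\infty}\frac1{MN}\log\PP\big(W_p(L_X,\nu)<r\big)=-H(\nu|\gamma),
\]
and the same holds with $\liminf$ in place of $\limsup$.
\end{thm}

\begin{rem}
{\rm(i)} The formulas are exact for a fixed $U$, and they do not involve the singular values of $X$. The singular values enter only through the size of the neighborhood. This is our answer to Question 1.

{\rm(ii)} The constraints defining $\cP_*$ reflect the deterministic facts $m_2(L_X)=1$ and $|m_1(L_X)|\leq K/\sqrt M$. Under \eqref{Ucond}, they are the only effect of orthogonality at speed $N^2$.

{\rm(iii)} Condition \eqref{Ucond} holds for small multiples, of either sign, of any $C^2$ function with bounded second derivative. It also holds for $U=-\theta|x|^q$ with $q\geq2$ and small $\theta>0$. No symmetry of $U$ is assumed.
\end{rem}

One consequence concerns $\sum_{i,j}O_{ij}^4$, the sum of the inverse participation ratios of all columns, whose typical value is $3+o(1)$.

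\begin{cor}\label{cor:l4}
Let $O$ be Haar distributed on $\mathrm O(N)$. There is $t_0<3$ such that for all $t\in(t_0,3)$,
\[
\lim_{N\to\infty}\frac1{N^2}\log\PP\Big(\sum_{i,j}O_{ij}^4\leq t\Big)=-\min\big\{H(\nu|\gamma):\nu\in\cP_*,\ m_4(\nu)\leq t\big\}.
\]
The minimizer has a density proportional to $\exp(-\theta x^4-\beta x^2/2)$ for some $\theta,\beta>0$.
\end{cor}

The next result gives a negative answer to Question 2, so some restriction on $\nu$ is needed in Theorem \ref{thm:main}.

\begin{pro}\label{pro:fail}
Let $X=\sqrt NO$ with $O$ Haar distributed on $\mathrm O(N)$. There is $\nu\in\cP_*$ such that
\[
\lim_{r\downarrow0}\limsup_{N\to\infty}\frac1{N^2}\log\PP\big(W_1(L_X,\nu)<r\big)>-H(\nu|\gamma).
\]
\end{pro}

For blocks that contain a vanishing fraction of the entries, no restriction is needed. For $s\geq0$ define $J_0(s):=0$ and
\[
J_\alpha(s):=\frac{1-s}2-\frac{1-\alpha}{2\alpha}\log\frac{1-\alpha s}{1-\alpha}\quad(0<\alpha<1,\ \alpha s<1),\qquad J_1(s):=\frac{1-s}2\quad(s\leq1),
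\]
and put $J_\alpha(s):=\infty$ in the remaining cases.

\begin{thm}\label{thm:block}
Let $O$ be Haar distributed on $\mathrm O(N)$, and let $Y$ be the upper left $m\times k$ block of $\sqrt NO$, where $k\leq m\leq N$. Suppose that
\[
mk/N\to\infty,\qquad mk/N^2\to0,\qquad m/N\to\alpha\in[0,1].
\]
Then $L_Y$ satisfies the LDP in the $W_1$ topology, with speed $mk$ and good rate function
\[
I_\alpha(\nu)=\begin{cases}H(\nu|\gamma)+J_\alpha(m_2(\nu))&\text{if } m_1(\nu)=0\text{ and }m_2(\nu)<\infty,\\ \infty&\text{otherwise.}\end{cases}
\]
\end{thm}

\begin{rem}
Theorem \ref{thm:block} answers Question 3. For the whole matrix our result is local: we do not prove a full LDP at speed $N^2$. In particular, we do not determine the rate at laws with $m_2<1$, or the cost of a hard bound on all the entries. The constant $\eps_0$ produced by the proof is very small and has not been optimized.
\end{rem}

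\subsection*{Organization}
Section \ref{s:strategy} explains the method, and Section \ref{s:pre} collects geometric and functional inequalities. In Section \ref{s:main} we deduce Theorem \ref{thm:main} and Corollary \ref{cor:l4} from Proposition \ref{pro:gibbs}, which describes a tilted Haar measure. That proposition is proved in Section \ref{s:gibbs}, using a central limit theorem established in Section \ref{s:clt}. Section \ref{s:block} proves Theorem \ref{thm:block} and Proposition \ref{pro:fail}, and can be read independently.

\subsection*{Notations and Conventions}
All limits are taken as $N\to\infty$, and estimates are asserted for large $N$. For a matrix or a bilinear form, $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_q$ are the Hilbert--Schmidt, operator and Schatten-$q$ norms. Matrix positions are denoted by $e=(i,j)$, and scalar functions act on matrices entrywise. We write $D$ for Euclidean derivatives on $\R^{M\times N}$ and $\nabla$ for Riemannian ones. The constants $C,c>0$ may depend on $K$ and on the potential, whereas $\eps_0$ and $\eps_1$ depend only on $K$.

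\section{Heuristics, proof strategy, and new ingredients}\label{s:strategy}

\textbf{Reduction to one entry.}
Tilt the law of $X$ by $\exp\sum_eV(X_e)$. Since $\sum_eX_e^2$ is constant, we may subtract a small quadratic and assume that $V$ is concave. As in the cavity method, remove the single term $V(X_{11})$ from the exponent. Suppose that $X_{11}$ is then asymptotically Gaussian. Restoring the term shows that its limit law has a density proportional to $\exp(V(x)+bx+b'x^2)$. The two constraints in $\cP_*$ determine $b$ and $b'$, and identify this law as the maximizer in $\cF(V)$. We therefore never have to compute the parameters of the Gaussian, which is why the singular values drop out. The difficulty is that the central limit theorem is needed under a measure whose relative entropy with respect to Haar measure is of order $N^2$.

\textbf{A concave majorant.}
Concavity in the ambient space does not imply concavity along the group. The difference is governed by $\|V'(X)\|/\sqrt N$, which can be as large as a multiple of $\sqrt N$. Thus the Bakry--\'Emery criterion does not apply to the tilted measure, and configurations with large $\|V'(X)\|$ might carry most of its mass. We replace the exponent by the infimum of its tangent planes at the points where this norm is small. The new exponent has a small geodesic Hessian from above everywhere, so the new measure is concentrated, and we use this to show that it lives on the good set. The new exponent also dominates the old one, with equality on the good set. Hence the two measures are close in total variation.

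\textbf{Gaussianity under the tilted measure.}
We derive a differential equation for the characteristic function of $X_{11}$, following Tikhomirov's method \cite{Tik80}. Let $\varphi$ solve the Poisson equation for $X_{11}$ with respect to the Langevin generator. As in the second order Poincar\'e inequalities of \cite{Cha09,NPR09}, the error in the differential equation is controlled by $\|\nabla^2\varphi\|$. We have no formula for $\varphi$, so we differentiate its equation, in the manner of Helffer and Sj\"ostrand \cite{HS94}. This bounds $\|\nabla^2\varphi\|$ by the largest response of an entry other than $X_{11}$ to the vector field $\nabla\varphi$. By permutation symmetry each response is small in mean square. To exclude a large response at a random position, we apply the logarithmic Sobolev inequality to each response and sum. This is the mechanism behind the influence inequalities of \cite{Tal94,FS07}. It gains a factor $\log N$, which is enough.

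\section{Preliminaries}\label{s:pre}

Let $\mathbf 1$ be the all-ones vector and let $\Pi$ be the projection onto $\mathbf 1^\perp$, in $\R^M$ or $\R^N$ according to context. Put
\[
\Gamma_n:=\{O\in\mathrm{SO}(n):O\mathbf 1=\mathbf 1\}\cong\mathrm{SO}(n-1),\qquad\Gamma:=\Gamma_M\times\Gamma_N .
\]
The group $\Gamma_n$ contains all even permutation matrices. Fix a deterministic sequence $X_0\equiv X_0(N)$ satisfying \eqref{norms}, and define functions of $(O_1,O_2)\in\Gamma$ by
\begin{equation}\label{orbit}
X:=O_1X_0O_2^\top,\qquad h:=\Pi X\Pi=O_1\Pi X_0\Pi O_2^\top .
\end{equation}
We have $X-h=M^{-1}\mathbf 1\mathbf 1^\top X+N^{-1}\Pi X\mathbf 1\mathbf 1^\top$, and so \eqref{norms} gives
\begin{equation}\label{Xh}
\max_e|X_e-h_e|\leq2K,\qquad|X-h|\leq2K\sqrt N .
\end{equation}
In particular $W_p(L_X,L_h)\to0$ uniformly on $\Gamma$, for every fixed $p$. Moreover $m_1(L_h)=0$ and $1-C/N\leq m_2(L_h)\leq1$.

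The Lie algebra $\mathfrak g$ of $\Gamma$ consists of pairs $A=(A_1,A_2)$ of skew-symmetric matrices that annihilate $\mathbf 1$. We view $A$ as a block diagonal matrix, and fix a Hilbert--Schmidt orthonormal basis $(E_a)$ of $\mathfrak g$. Define
\[
\partial_A\phi(O):=\frac{\dd}{\dd t}\Big|_{t=0}\phi\big(\ee^{tA/\sqrt N}O\big).
\]
Equip $\Gamma$ with the bi-invariant metric in which $\partial_A$ has length $|A|$, and identify each tangent space with $\mathfrak g$. The standard formulas for bi-invariant metrics \cite{Mil76} read
\begin{equation}\label{geom}
\nabla_{A}\partial_B=-\frac1{2\sqrt N}\partial_{[A,B]},\qquad R(A,B,A',B')=\frac1{4N}\big\langle[A,B],[A',B']\big\rangle .
\end{equation}
In particular $\nabla^2\phi(A,A)=\partial_A^2\phi$. We also have
\begin{equation}\label{killing}
|[A,B]|\leq2\|A\|\,|B|,\qquad\sum_a|[A,E_a]|^2=(M-3)|A_1|^2+(N-3)|A_2|^2,
\end{equation}
the second relation being the formula for the Killing form. Thus the Ricci tensor is parallel, and $\Ric\geq(N-3)/(4N)$.

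\begin{lem}\label{lem:dh}
Every derivative $Z$ of $h$ satisfies $Z=\Pi Z\Pi$. For $A,B\in\mathfrak g$,
\[
|\partial_Ah|\leq2K|A|,\qquad\|\partial_B\partial_Ah\|_1\leq\frac{2K}{\sqrt N}|A||B|,\qquad\|\partial_B\partial_A^2h\|_1\leq\frac{3K}N|A|^2|B|,
\]
and $\sum_a|\nabla^2h(B,E_a)|^2\leq C|B|^2$.
\end{lem}

\begin{proof}
Write $A\cdot Z:=A_1Z-ZA_2$. Then $\partial_Ah=N^{-1/2}A\cdot h$, $\partial_B\partial_Ah=N^{-1}A\cdot(B\cdot h)$, and so on. This gives the first assertion. The three displayed bounds follow from H\"older's inequality for Schatten norms, together with $\|h\|\leq K\sqrt N$ and $|A_1|+|A_2|\leq\sqrt2|A|$. By \eqref{geom},
\[
\nabla^2h(B,E_a)=N^{-1}\big(E_a\cdot(B\cdot h)+\tfrac12[B,E_a]\cdot h\big).
\]
The last bound now follows from $\sum_a|E_a\cdot Z|^2\leq M|Z|^2$, from \eqref{killing}, and from $M\leq K^2N$.
\end{proof}

For a smooth $\Phi$ on $\Gamma$, let $\mu\propto\ee^\Phi$ denote the probability measure whose density with respect to Haar measure is proportional to $\ee^\Phi$. Set
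\[
\cL:=\Delta+\langle\nabla\Phi,\nabla\,\cdot\,\rangle,\qquad\cK:=\Ric-\nabla^2\Phi ,
\]
so that $\E_\mu[\phi_1(-\cL\phi_2)]=\E_\mu\langle\nabla\phi_1,\nabla\phi_2\rangle$. We use the following known consequences of the Bakry--\'Emery condition. Parts (i) and (iii) are in \cite{BGL14}; the two bounds in (iii) come from the gradient bound $|\nabla\ee^{t\cL}\phi|\leq\ee^{-t/8}\ee^{t\cL}|\nabla\phi|$ and the integrated Bochner formula. Part (ii) follows from (i) by \cite[Theorem 2.1]{BG99}.

\begin{lem}\label{lem:BE}
Suppose that $\cK\geq1/8$ on $\Gamma$, and let $\phi$ be smooth.

{\rm(i)} $\var_\mu\phi\leq8\E_\mu|\nabla\phi|^2$ and $\Ent_\mu(\phi^2)\leq16\E_\mu|\nabla\phi|^2$.

{\rm(ii)} $\E_\mu\exp(\phi-\E_\mu\phi)\leq\E_\mu\exp(8|\nabla\phi|^2)$.

{\rm(iii)} The equation $-\cL\varphi=\phi-\E_\mu\phi$ has a unique smooth solution of mean zero. It satisfies $\sup|\nabla\varphi|\leq8\sup|\nabla\phi|$ and $\E_\mu|\nabla^2\varphi|^2\leq\var_\mu\phi$.
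\end{lem}

Under the same hypothesis, part (ii), Lemma \ref{lem:dh} and smooth approximation show that every $\Lambda$-Lipschitz $g:\R^{M\times N}\to\R$ satisfies
\begin{equation}\label{herbst}
\E_\mu\exp\big(\lambda(g(h)-\E_\mu g(h))\big)\leq\exp(32K^2\Lambda^2\lambda^2),\qquad\lambda\in\R .
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{s:main}

The law of a $K$-invariant matrix is a mixture, over $X_0$, of the laws of $X$ in \eqref{orbit} under Haar measure on $\Gamma$. The asymptotic upper and lower bounds below hold for every sequence $X_0$ and do not depend on it. By choosing nearly extremal sequences, we see that they also hold for mixtures. Hence, until the end of Section \ref{s:clt}, $\PP$ and $\E$ refer to Haar measure on $\Gamma$.

Let $\eps_1\equiv\eps_1(K)$ be the constant fixed in Lemma \ref{lem:norm} below, and take $\eps_0:=\eps_1/2$. We call $V\in C^\infty(\R)$ \emph{tame} if $V''$ has compact support and
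\begin{equation}\label{tame}
V(0)=V'(0)=0,\qquad-\eps_1\ee^{|x|}\leq V''(x)\leq0 .
\end{equation}
A tame function has bounded derivatives of all positive orders, although the bounds need not be small. Set
\[
Z(V):=\E\exp\sum_eV(h_e),\qquad\mu_V\propto\exp\sum_eV(h_e).
\]
All entries of $h$ have the same law under $\mu_V$, by invariance under even permutations of rows and columns. The main step is the following proposition, proved in Section \ref{s:gibbs}.

\begin{pro}\label{pro:gibbs}
Let $V$ be tame. The supremum $\cF(V)$ is attained at a unique $\nu_V\in\cP_*$. Under $\mu_V$, the law of $h_{11}$ converges weakly to $\nu_V$, and $W_p(L_h,\nu_V)\to0$ in probability for every fixed $p$. Moreover, for large $N$,
\begin{equation}\label{subg}
\E_{\mu_V}\ee^{\lambda h_{11}}\leq2\ee^{32K^2\lambda^2}\qquad\text{for all }\lambda\in\R .
\end{equation}
\end{pro}

\begin{cor}\label{cor:free}
For tame $V$, we have $(MN)^{-1}\log Z(V)\to\cF(V)$.
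\end{cor}

\begin{proof}
The function $tV$ is tame for $t\in[0,1]$, and $|\E_{\mu_{tV}}V(h_{11})|\leq\|V'\|_\infty$ because $m_2(L_h)\leq1$. By Proposition \ref{pro:gibbs} and bounded convergence,
\[
\frac{\log Z(V)}{MN}=\int_0^1\E_{\mu_{tV}}V(h_{11})\,\dd t\longrightarrow\int_0^1\Big(\int V\,\dd\nu_{tV}\Big)\dd t .
\]
The function $t\mapsto\cF(tV)$ is convex and Lipschitz, vanishes at $0$, and has $\int V\dd\nu_{tV}$ as a subgradient at $t$. So the right side equals $\cF(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $V(x):=U(x)-U(0)-U'(0)x-\eps_0x^2/2$. Then $V$ satisfies \eqref{tame}, and hence $|V|,|V'|\leq\eps_1\ee^{|x|}$. Since $m_2(L_X)=1$ and $m_1(L_X)\to0$ uniformly, it suffices to prove (i) for $V$.

\textit{Step 1: Approximation.}
Choose $w_\ell\in C_c^\infty(\R)$ with $0\leq w_\ell\leq-V''$ and $w_\ell\to-V''$ locally uniformly. Let $V_\ell$ be the tame function with $V_\ell''=-w_\ell$. Then $V\leq V_\ell\leq0$ and $V_\ell\to V$ locally uniformly. The measures $\nu_\ell:=\nu_{V_\ell}$ inherit the bound \eqref{subg}, which is uniform in $\ell$. Therefore $\delta_\ell:=\int(V_\ell-V)\dd\nu_\ell\to0$, and
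\begin{equation}\label{sandwich}
\cF(V)\leq\cF(V_\ell)=\int V\dd\nu_\ell-H(\nu_\ell|\gamma)+\delta_\ell\leq\cF(V)+\delta_\ell .
\end{equation}

\textit{Step 2: Proof of (i).}
By \eqref{Xh}, $\sum_eV(X_e)\leq\sum_eV_\ell(h_e)+O_\ell(N^{3/2})$. The upper bound follows from Corollary \ref{cor:free} and \eqref{sandwich}. For the lower bound, Jensen's inequality gives
\[
\log\E\exp\sum_eV(X_e)\geq\log Z(V_\ell)-MN\,\E_{\mu_{V_\ell}}(V_\ell-V)(h_{11})+\E_{\mu_{V_\ell}}\sum_e\big(V(X_e)-V(h_e)\big).
\]
By \eqref{Xh} we have $|V(X_e)-V(h_e)|\leq C\ee^{|h_e|}|X_e-h_e|$. The last term is therefore $O(N^{3/2})$, by Cauchy--Schwarz and \eqref{subg}. After division by $MN$, the right side tends to $\cF(V_\ell)-\delta_\ell$. Letting $\ell\to\infty$ proves (i).

\textit{Step 3: Proof of (ii).}
The function $\log(\dd\nu/\dd\gamma)-V$ is a quadratic polynomial, so its integral is constant on $\cP_*$. It follows that
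\begin{equation}\label{gibbsid}
\int V\dd\nu'-H(\nu'|\gamma)=\cF(V)-H(\nu'|\nu),\qquad\nu'\in\cP_* .
\end{equation}
By \eqref{Xh}, we may replace $L_X$ by $L_h$. Markov's inequality, Corollary \ref{cor:free}, \eqref{sandwich} and \eqref{gibbsid} give
\[
\limsup_N\frac{\log\PP(W_p(L_h,\nu)<r)}{MN}\leq\cF(V_\ell)-\int V_\ell\,\dd\nu+r\|V_\ell'\|_\infty\leq-H(\nu|\gamma)+\delta_\ell+r\|V_\ell'\|_\infty .
\]
Letting $r\downarrow0$ and then $\ell\to\infty$ proves the upper bound.

Next, \eqref{sandwich} and \eqref{gibbsid} imply $H(\nu_\ell|\nu)\leq\delta_\ell$. So $\nu_\ell\to\nu$ in total variation. By the uniform bound \eqref{subg}, also $W_p(\nu_\ell,\nu)\to0$ and $\int V\dd\nu_\ell\to\int V\dd\nu$. Then \eqref{gibbsid} yields $H(\nu_\ell|\gamma)\to H(\nu|\gamma)$. Fix $r>0$, take $\ell$ with $W_p(\nu_\ell,\nu)<r/2$, and let $r'<r/2$. A change of measure gives
\[
\PP\big(W_p(L_h,\nu)<r\big)\geq Z(V_\ell)\exp\Big(-MN\int V_\ell\,\dd\nu_\ell-MNr'\|V_\ell'\|_\infty\Big)\,\mu_{V_\ell}\big(W_p(L_h,\nu_\ell)<r'\big).
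\]
The last factor tends to $1$ by Proposition \ref{pro:gibbs}. Letting $N\to\infty$ and then $r'\downarrow0$, we obtain the lower bound $-H(\nu_\ell|\gamma)$. Finally let $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:l4}]
The variance of the law proportional to $\exp(-\theta x^4-\beta x^2/2)\dd x$ is continuous in $(\theta,\beta)\in[0,\infty)\times(0,\infty)$ and strictly decreasing in $\beta$. Hence, for small $\theta\geq0$, there is a continuous $\beta(\theta)$ with $\beta(0)=1$ for which this law, say $\nu^\theta$, lies in $\cP_*$. For $\theta$ in some interval $[0,\theta_0]$, both $\log(\dd\nu^\theta/\dd\gamma)$ and $-\theta x^4$ satisfy \eqref{Ucond}.

As in \eqref{gibbsid}, $\nu^\theta$ is the unique minimizer of $H(\cdot|\gamma)+\theta m_4$ on $\cP_*$. Comparing two values of $\theta$ shows that the continuous function $m_4(\nu^\theta)$ is strictly decreasing. Put $t_0:=m_4(\nu^{\theta_0})$ and write $t=m_4(\nu^\theta)$. Then $\nu^\theta$ is the minimizer in the statement. Markov's inequality and Theorem \ref{thm:main}(i) give the upper bound $\theta t+\cF(-\theta x^4)=-H(\nu^\theta|\gamma)$. For the lower bound, apply Theorem \ref{thm:main}(ii) with $p=4$ to $\nu^{\theta'}$, and let $\theta'\downarrow\theta$.
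\end{proof}

\section{Proof of Proposition \ref{pro:gibbs}}\label{s:gibbs}

In this section and the next, $V$ is a fixed tame function.

\subsection{The concave majorant}
Let $I$ be the set of all positions and $I^\circ:=I\setminus\{(1,1)\}$. For $j=1,2$, define
\[
\cG_j:=\Big\{x\in\R^{M\times N}:\|\Pi V'(x)\Pi\|\leq\frac{j\sqrt N}{40K}\Big\}.
\]
For $J\in\{I,I^\circ\}$, set
\[
F_J(x):=\sum_{e\in J}V(x_e),\qquad\widetilde F_J(x):=\inf_{y\in\cG_2}\sum_{e\in J}\big(V(y_e)+V'(y_e)(x_e-y_e)\big).
\]
By concavity, each summand in the second formula is at least $V(x_e)$. Hence
\begin{equation}\label{order}
0\leq\widetilde F_{I^\circ}-F_{I^\circ}\leq\widetilde F_I-F_I\ \text{ everywhere},\qquad\widetilde F_I=F_I\ \text{ on }\cG_2 .
\end{equation}
We next smooth these functions. Let $\xi$ have i.i.d.\ entries with a fixed smooth density supported in $[-1,1]$, and put
\[
\Phi_J(x):=\E_\xi\widetilde F_J(x+N^{-3}\xi),\qquad V_N(t):=\E_\xi V(t+N^{-3}\xi_{11}).
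\]
Since $V'$ is Lipschitz, $\cG_2$ contains the unit Hilbert--Schmidt neighborhood of $\cG_1$. Therefore
\begin{equation}\label{local}
\Phi_J(x)=\sum_{e\in J}V_N(x_e)\qquad\text{in a neighborhood of }\cG_1 .
\end{equation}
Note that $|V_N-V|\leq CN^{-3}$, and that the derivatives of $V_N$ obey the same uniform bounds as those of $V$.

The function $\widetilde F_J$ is an infimum of affine functions. Their slopes $Y$ lie in the closed convex set given by
\begin{equation}\label{slope}
\max_e|Y_e|\leq\|V'\|_\infty,\qquad\|\Pi Y\Pi\|\leq\frac{\sqrt N}{20K}+\|V'\|_\infty .
\end{equation}
So $\widetilde F_J$ is concave and Lipschitz, and its gradient lies in this set wherever it exists. It follows that $\Phi_J$ is smooth and concave, and that $Y=D\Phi_J(x)$ satisfies \eqref{slope} for every $x$. By differentiating the density of $\xi$, we also see that the partial derivatives of $\Phi_J$ of orders one to three are $O(N^6)$.

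We regard $\Phi_J(h)$ as a function on $\Gamma$, and define
\[
\widehat\mu\propto\ee^{\Phi_I(h)},\qquad\mu^\circ\propto\ee^{\Phi_{I^\circ}(h)} .
\]
By concavity, Lemma \ref{lem:dh} and \eqref{slope},
\[
\partial_A^2\Phi_J(h)=D^2\Phi_J[\partial_Ah,\partial_Ah]+\big\langle\Pi(D\Phi_J)\Pi,\partial_A^2h\big\rangle\leq\Big(\frac1{10}+o(1)\Big)|A|^2 .
\]
Hence $\cK\geq1/8$ for both measures, and Lemma \ref{lem:BE} applies to them. The measure $\widehat\mu$ is invariant under even permutations of rows and columns. In particular $\E_{\widehat\mu}h_{11}=0$, and \eqref{herbst} gives
\begin{equation}\label{subghat}
\E_{\widehat\mu}\ee^{\lambda h_{11}}\leq\ee^{32K^2\lambda^2}.
\end{equation}

\subsection{The norm of $V'(h)$}

\begin{lem}\label{lem:norm}
If $\eps_1$ is small enough, depending only on $K$, then $\widehat\mu(h\notin\cG_1)\leq\ee^{-cN}$.
\end{lem}

\begin{proof}
All expectations in this proof are under $\widehat\mu$. Put $\Xi:=\Pi V'(h)\Pi$ and $\sigma^2:=2\eps_1^2\ee^{128K^2}$. By \eqref{tame} and \eqref{subghat},
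\[
\E V'(h_e)^2\leq\sigma^2,\qquad\E V''(h_e)^2\leq\sigma^2 .
\]
The matrix $\E V'(h)$ has constant entries, so $\E\Xi=0$. We use the usual splitting of test vectors into sparse and flat parts.

\textit{Step 1: Sparse vectors.}
The matrix $\E\,\Xi^\top\Xi$ commutes with even permutations and annihilates $\mathbf 1$. The alternating group is doubly transitive, so this matrix equals $(N-1)^{-1}\E|\Xi|^2\,\Pi$. Since $\E|\Xi|^2\leq MN\sigma^2$, we get $\E|\Xi b|\leq2K\sigma\sqrt N$ for every unit vector $b$. The same argument gives $\E|\Xi^\top a|\leq2K\sigma\sqrt N$ for unit $a$.

Both norms are $\|V''\|_\infty$-Lipschitz functions of $h$. By \eqref{herbst}, each exceeds $3K\sigma\sqrt N$ with probability at most $\ee^{-cN}$. Take a $1/2$-net of the unit sphere in each coordinate subspace of dimension $\lfloor N^{2/3}\rfloor$. Together these nets have $\ee^{o(N)}$ points. So, outside an event of probability $\ee^{-cN}$,
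\begin{equation}\label{sparse}
|\Xi b|,\ |\Xi^\top a|\leq6K\sigma\sqrt N
\end{equation}
for all $a,b$ of norm at most one with at most $N^{2/3}$ nonzero coordinates.

\textit{Step 2: Flat vectors.}
Let $\mathcal B_n:=\{a\in\R^n:|a|\leq1,\ \max_i|a_i|\leq N^{-1/3}\}$. Fix $a\in\mathcal B_M$ and $b\in\mathcal B_N$. As a function of $h$, the variable $\phi:=a^\top\Xi b$ has Euclidean gradient of length
\[
Q:=\Big(\sum_{i,j}(\Pi a)_i^2(\Pi b)_j^2V''(h_{ij})^2\Big)^{1/2}.
\]
We have $\E Q\leq\sigma$, and $Q$ is Lipschitz with constant $4N^{-2/3}\|V'''\|_\infty$. Thus \eqref{herbst} gives $\E\exp(cN^{4/3}(Q-\E Q)^2)\leq2$. By Lemma \ref{lem:BE}(ii) and $|\nabla\phi|\leq2KQ$,
\[
\E\ee^{\sqrt N\phi/\sigma}\leq\E\ee^{32K^2NQ^2/\sigma^2}\leq\ee^{64K^2N}\,\E\ee^{64K^2N(Q-\E Q)^2/\sigma^2}\leq2\ee^{64K^2N}.
\]
The symmetric convex body $\mathcal B_n$ has a $1/4$-net, in its own norm, with at most $9^n$ points. Since $9^{M+N}\leq\ee^{5K^2N}$, Markov's inequality shows that $\phi\leq70K^2\sigma\sqrt N$ on the product of the two nets, outside an event of probability $2\ee^{-K^2N}$. By bilinearity we then have
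\begin{equation}\label{flat}
\sup_{a\in\mathcal B_M,\,b\in\mathcal B_N}a^\top\Xi b\leq140K^2\sigma\sqrt N .
\end{equation}

\textit{Step 3.}
For unit vectors $a,b$, write $a=a'+a''$, where $a'$ keeps the coordinates larger than $N^{-1/3}$ in absolute value, and split $b$ in the same way. Then $a^\top\Xi b=a'^\top\Xi b+a''^\top\Xi b'+a''^\top\Xi b''$. By \eqref{sparse} and \eqref{flat}, $\|\Xi\|\leq152K^2\sigma\sqrt N$. It remains to choose $\eps_1$ so that $152K^2\sigma\leq1/(40K)$.
\end{proof}

Let $\mu'$ be the probability measure proportional to $\ee^{-V(h_{11})}\widehat\mu$.

\begin{cor}\label{cor:compare}
We have $\mu_V\leq(1+o(1))\widehat\mu$, $\mu^\circ\leq(1+o(1))\mu'$, and $\mu^\circ(h\notin\cG_1)\leq\ee^{-cN}$.
\end{cor}

\begin{proof}
By \eqref{order} and $|V_N-V|\leq CN^{-3}$,
\[
F_I(h)\leq\Phi_I(h)+O(N^{-1}),\qquad\Phi_{I^\circ}(h)\leq\Phi_I(h)-V(h_{11})+O(N^{-1}).
\]
When $h\in\cG_1$, both are equalities up to $O(N^{-1})$. This event has $\widehat\mu$-probability at least $1-\ee^{-cN}$. The same holds under $\mu'$, by Cauchy--Schwarz, \eqref{subghat} and $0\leq-V(x)\leq C|x|$. In each of the two comparisons, the normalizing constants therefore have ratio $1+o(1)$. This proves the first two claims, and the third follows from the second.
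\end{proof}

\subsection{Conclusion}
The last ingredient is the following central limit theorem, proved in Section \ref{s:clt}.

\begin{pro}\label{pro:clt}
Let $s_N:=\var_{\mu^\circ}h_{11}$. Then $s_N\leq C$, and for all $t\in\R$,
\[
\Big|\E_{\mu^\circ}\exp\big(\ii t(h_{11}-\E_{\mu^\circ}h_{11})\big)-\ee^{-s_Nt^2/2}\Big|\leq\frac{C|t|^3}{\sqrt{\log N}} .
\]
\end{pro}

\begin{proof}[Proof of Proposition \ref{pro:gibbs}]
The bound \eqref{subg} follows from \eqref{subghat} and Corollary \ref{cor:compare}. That corollary also shows that $\mu_V-\widehat\mu$ and $\mu^\circ-\mu'$ tend to zero in total variation. So it suffices to prove the convergence statements under $\widehat\mu$.

Let $\nu$ be a subsequential limit of the law of $h_{11}$ under $\widehat\mu$. This variable has mean zero and second moment $m_2(L_h)\to1$. By \eqref{subghat}, we get $\nu\in\cP_*$. Along the same subsequence, the law of $h_{11}$ under $\mu'$, and hence under $\mu^\circ$, converges to the probability measure proportional to $\ee^{-V}\nu$. The means $\E_{\mu^\circ}h_{11}$ are bounded, because $\mu^\circ\leq2\mu'$. Proposition \ref{pro:clt} shows that this limit is Gaussian. It is not a point mass, since $\nu$ has variance one. Therefore
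\[
\frac{\dd\nu}{\dd\gamma}(x)=\exp\big(V(x)+b_0+b_1x+b_2x^2\big)
\]
for some constants $b_0,b_1,b_2$. For every $\nu'\in\cP_*$ it follows that
\[
\int V\dd\nu'-H(\nu'|\gamma)=-b_0-b_2-H(\nu'|\nu).
\]
Thus $\nu$ is the unique maximizer $\nu_V$, and the whole sequence converges to it.

For a $1$-Lipschitz $g:\R\to\R$, the variable $\int g\,\dd L_h$ is an $(MN)^{-1/2}$-Lipschitz function of $h$, and its mean tends to $\int g\,\dd\nu_V$. By \eqref{herbst}, $L_h\to\nu_V$ weakly in probability. The expected moments of $L_h$ of every order are bounded by \eqref{subghat}, so the convergence holds in $W_p$.
\end{proof}

\section{Proof of the central limit theorem under the tilted measure}\label{s:clt}

We now prove Proposition \ref{pro:clt}. In this section $\E$ stands for $\E_{\mu^\circ}$, and $\cL$, $\cK$ are associated with $\Phi:=\Phi_{I^\circ}(h)$. Let $f:=h_{11}$, so that $|\nabla f|\leq2K$ and $\|\nabla^2f\|\leq2KN^{-1/2}$ by Lemma \ref{lem:dh}. Let $\varphi$ be the mean-zero solution of $-\cL\varphi=f-\E f$, and set
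\[
u:=\nabla\varphi,\qquad S:=\nabla^2\varphi,\qquad v_e:=\langle\nabla h_e,u\rangle .
\]
Lemmas \ref{lem:BE} and \ref{lem:dh} give
\begin{equation}\label{apriori}
s_N\leq C,\qquad|u|\leq C,\qquad\sum_ev_e^2\leq C,\qquad\E|S|^2\leq C .
\end{equation}

\subsection{Delocalization of the response}

\begin{lem}\label{lem:deloc}
We have $\E\max_{e\in I^\circ}v_e^2\leq C/\log N$.
\end{lem}

\begin{proof}
The derivative of $v_e$ in the direction $E_a$ is $\nabla^2h_e(u,E_a)+\langle\nabla h_e,SE_a\rangle$. By Lemma \ref{lem:dh} and \eqref{apriori},
\begin{equation}\label{energy}
\sum_e\E|\nabla v_e|^2\leq C\,\E\big(|u|^2+|S|^2\big)\leq C .
\end{equation}
Let $P_1,P_2$ be even permutation matrices that fix the first coordinate. Left multiplication by $(P_1,P_2)$ is an isometry of $\Gamma$ which sends $h$ to $P_1hP_2^\top$. It preserves $\Phi$ and $f$, and hence $\varphi$. So $\omega_e:=\E v_e^2$ is constant on each orbit of positions. There are three orbits in $I^\circ$, and each has at least $N-1$ elements. By \eqref{apriori}, $\omega_e\leq C/N$ for $e\in I^\circ$.

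We may discard positions with $\omega_e=0$. For the other $e\in I^\circ$, we have $\log(v_e^2/\omega_e)\geq\frac13\log N$ on the event $v_e^2\geq N^{-1/2}$. Using $x\log x\geq-1$ off this event, and then Lemma \ref{lem:BE}(i), we get
\[
\frac{\log N}3\,\E\big[v_e^2;\,v_e^2\geq N^{-1/2}\big]\leq\Ent(v_e^2)+\omega_e\leq16\E|\nabla v_e|^2+\omega_e .
\]
Summing over $e\in I^\circ$ and using \eqref{energy}, we find $\E\max_{e\in I^\circ}v_e^2\leq N^{-1/2}+C/\log N$.
\end{proof}

\subsection{The estimate of the Hessian}

\begin{lem}\label{lem:hess}
We have $\E\|S\|\leq C(\log N)^{-1/2}$.
\end{lem}

\begin{proof}
\textit{Step 1: The equation for $S$.}
Since $\Ric$ is parallel, the commutation rules for covariant derivatives give
\begin{align*}
(\nabla^2\Delta\varphi)(A,A)&=(\Delta S)(A,A)-2\Ric(A,SA)+2\sum_{a,b}R(A,E_a,A,E_b)S_{ab},\\
\big(\nabla^2\langle\nabla\Phi,u\rangle\big)(A,A)&=(\nabla_{\nabla\Phi}S)(A,A)+2\nabla^2\Phi(A,SA)+(\nabla_u\nabla^2\Phi)(A,A)+2R(A,\nabla\Phi,A,u).
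\end{align*}
Here $\Delta S$ is the connection Laplacian. Write $\cL S:=\Delta S+\nabla_{\nabla\Phi}S$. Taking the Hessian of $-\cL\varphi=f-\E f$, we obtain
\begin{equation}\label{Seq}
-\cL S+\cK S+S\cK=\cR,
\end{equation}
where $\cR$ is the symmetric form defined by
\begin{equation}\label{Rdef}
\cR(A,A):=\nabla^2f(A,A)+2\sum_{a,b}R(A,E_a,A,E_b)S_{ab}+2R(A,\nabla\Phi,A,u)+(\nabla_u\nabla^2\Phi)(A,A).
\end{equation}

\textit{Step 2: A Kato-type inequality.}
Fix an integer $q\geq1$ and $\eta>0$. The function $\Psi(S):=(\eta+\tr S^{2q})^{1/2q}$ on symmetric matrices is smooth, convex and invariant under orthogonal conjugation. Its gradient $T=\Psi^{1-2q}S^{2q-1}$ has norm at most one in the dual of the Schatten-$2q$ norm. Computing in a normal frame, convexity and \eqref{Seq} give
\[
\cL\big(\Psi(S)\big)\geq\tr(T\,\cL S)=2\Psi^{1-2q}\tr(\cK S^{2q})-\tr(T\cR)\geq\tfrac14\Psi^{1-2q}\tr S^{2q}-\|\cR\|_{2q}.
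\]
The left side has mean zero. Letting $\eta\downarrow0$ and then $q\to\infty$, with $N$ fixed, we get
\begin{equation}\label{kato}
\E\|S\|\leq4\,\E\|\cR\| .
\end{equation}

\textit{Step 3: The first three terms of $\cR$.}
Let $|A|=1$. The first term of \eqref{Rdef} is $O(N^{-1/2})$. By \eqref{geom}, the second equals $(2N)^{-1}\tr(S\,\mathrm{ad}_A^\top\mathrm{ad}_A)$, where $\mathrm{ad}_A:=[A,\cdot\,]$. By \eqref{killing}, $\|\mathrm{ad}_A\|\leq2$ and $|\mathrm{ad}_A|\leq\sqrt M$. So this term is $O(N^{-1/2}|S|)$.

For the third term, put $Y:=\Pi(D\Phi_{I^\circ})\Pi$, so that $\|Y\|\leq C\sqrt N$ by \eqref{slope}. The two components of $\nabla\Phi\in\mathfrak g$ are the skew-symmetric parts of $N^{-1/2}Yh^\top$ and $-N^{-1/2}h^\top Y$. Hence the operator norm of $\nabla\Phi$ is $O(\sqrt N)$. By \eqref{geom} and \eqref{killing},
\[
|R(A,\nabla\Phi,A,u)|\leq N^{-1}\|\nabla\Phi\|\,|u|\leq CN^{-1/2}.
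\]

\textit{Step 4: The last term of $\cR$.}
For fixed $B\in\mathfrak g$, \eqref{geom} gives
\[
(\nabla_B\nabla^2\Phi)(A,A)=\partial_B\partial_A^2\Phi+N^{-1/2}\nabla^2\Phi([B,A],A).
\]
By the chain rule, with all Euclidean derivatives applied to $\Phi_{I^\circ}$,
\[
\partial_B\partial_A^2\Phi=D^3\Phi[\partial_Bh,\partial_Ah,\partial_Ah]+2D^2\Phi[\partial_B\partial_Ah,\partial_Ah]+D^2\Phi[\partial_Bh,\partial_A^2h]+\langle Y,\partial_B\partial_A^2h\rangle .
\]
At a given point of $\Gamma$, take $B$ to be the value of $u$ there. Everywhere on $\Gamma$ these expressions are $O(N^C)$. If $h\in\cG_1$, then \eqref{local} shows that $D^2\Phi$ is diagonal and bounded, and so $\|\nabla^2\Phi\|\leq C$. By Lemma \ref{lem:dh}, all terms except the one containing $D^3\Phi$ are then $O(N^{-1/2})$. That term equals
\[
\sum_{e\in I^\circ}V_N'''(h_e)\,v_e\,(\partial_Ah_e)^2=O\Big(\max_{e\in I^\circ}|v_e|\Big).
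\]
The position $(1,1)$ is absent from this sum, which is the purpose of removing it from the exponent.

Steps 3 and 4 yield
\[
\|\cR\|\leq C\max_{e\in I^\circ}|v_e|+CN^{-1/2}(1+|S|)+N^C1_{\{h\notin\cG_1\}} .
\]
Insert this into \eqref{kato}, and apply Lemma \ref{lem:deloc}, \eqref{apriori} and Corollary \ref{cor:compare}.
\end{proof}

\subsection{The characteristic function}

\begin{proof}[Proof of Proposition \ref{pro:clt}]
Let $\tau:=\langle\nabla f,u\rangle$. Integration by parts gives $\E\tau=s_N$. By Lemma \ref{lem:hess},
\[
\E|\nabla\tau|\leq\E\big(\|\nabla^2f\|\,|u|+\|S\|\,|\nabla f|\big)\leq C(\log N)^{-1/2}.
\]
For a smooth $G$, solve $-\cL\varphi_G=G-\E G$. Lemma \ref{lem:BE}(iii) gives
\begin{equation}\label{cov}
\big|\E(\tau-s_N)G\big|=\big|\E\langle\nabla\tau,\nabla\varphi_G\rangle\big|\leq C(\log N)^{-1/2}\sup|\nabla G| .
\end{equation}
Put $G_t:=\exp(\ii t(f-\E f))$ and $\chi(t):=\E G_t$. Applying \eqref{cov} to the real and imaginary parts of $G_t$, we find
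\[
\chi'(t)=\ii\,\E\big[(-\cL\varphi)G_t\big]=-t\,\E[\tau G_t]=-s_Nt\,\chi(t)+O\big(t^2(\log N)^{-1/2}\big).
\]
Since $\chi(0)=1$ and $s_N\geq0$, integrating this equation proves the proposition.
\end{proof}

\section{Blocks and the failure of the entropy formula -- Proofs of Theorem \ref{thm:block} and Proposition \ref{pro:fail}}\label{s:block}

\begin{proof}[Proof of Theorem \ref{thm:block}]
The assumptions imply $k\to\infty$ and $k=o(N)$. Let $G$ be an $N\times k$ standard Gaussian matrix, let $G_1$ consist of its first $m$ rows, and put $T:=(G^\top G/N)^{1/2}$. The matrix $GT^{-1}$ has the law of the first $k$ columns of $\sqrt NO$, and it is independent of $T$. We may thus take $Y=G_1T^{-1}$, and condition on
\[
\mathcal E:=\{\|T-I\|\leq\eta_N\},\qquad\eta_N:=\big(k/N+|m/N-\alpha|\big)^{1/4},
\]
without changing the law of $Y$.

We use the following standard fact \cite[Theorem 4.6.1]{Ver18}. If an $n\times k$ matrix $G'$ has i.i.d.\ centered sub-Gaussian entries of variance $s$, then
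\begin{equation}\label{gram}
\|G'^\top G'-nsI\|\leq C(\sqrt{nk}+k)
\end{equation}
with probability at least $1-2\ee^{-k}$, where $C$ depends on the entry law. In particular $\PP(\mathcal E)\to1$.

On $\mathcal E$ we have $W_1(L_Y,L_{G_1})\leq2\eta_Nm_2(L_{G_1})^{1/2}$. The variable $m_2(L_{G_1})$ is exponentially tight at speed $mk$, and the sets $\{m_2\leq R\}$ are $W_1$-compact. So, conditionally on $\mathcal E$, the measures $L_Y$ and $L_{G_1}$ are exponentially equivalent and exponentially tight. By \cite[Lemma 1.2.18, Theorems 4.1.11 and 4.2.13]{DZ}, it suffices to show that the events
\[
\mathcal A_r:=\mathcal E\cap\{W_1(L_{G_1},\nu)<r\}
\]
have upper and lower exponential rates that tend to $I_\alpha(\nu)$ as $r\downarrow0$. Write $s:=m_2(\nu)$, and let $\gamma_w$ be the centered Gaussian law of variance $w$.

\textit{Step 1: The upper bound.}
On $\mathcal E$ we have $|m_1(L_{G_1})|\leq\|G\|/\sqrt{mk}\leq2\sqrt{N/(mk)}\to0$. This settles the case $m_1(\nu)\neq0$. Sanov's theorem settles the cases $\alpha=0$ and $s=\infty$.

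In the remaining case, fix $w>0$. On $\mathcal E$ we have $|G|^2=Nk(1+o(1))$. There, the density of the law of $G$ with respect to $\gamma_w^{\otimes Nk}$ is $\exp\big(\frac{Nk}2(\log w+w^{-1}-1+o(1))\big)$. By Sanov's theorem for $\gamma_w$, the rate is at least
\[
H(\nu|\gamma_w)-\frac{\log w+w^{-1}-1}{2\alpha}=H(\nu|\gamma)+\frac12\Big[\Big(1-\frac1\alpha\Big)\log w+\Big(\frac1w-1\Big)\Big(s-\frac1\alpha\Big)\Big].
\]
The supremum of the last term over $w>0$ is $J_\alpha(s)$.

\textit{Step 2: The lower bound.}
Assume $I_\alpha(\nu)<\infty$. Condition $\nu$ on $[-R,R]$ and recenter it. This does not increase the variance, and as $R\to\infty$ both the measure and its rate converge to those of $\nu$. So we may assume that $\nu$ is sub-Gaussian.

If $\alpha=1$ and $s<1$, we make one more approximation. Replace $\nu$ by $(1-\delta)\nu+\delta\gamma_{w_\delta}$, with $w_\delta$ chosen so that the variance is one. As $\delta\downarrow0$ this measure tends to $\nu$ in $W_1$. By convexity, its relative entropy is at most $H(\nu|\gamma)+(1-s)/2+o(1)$. Thus we may assume $s=1$ when $\alpha=1$.

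Put $w:=(1-\alpha s)/(1-\alpha)$ if $\alpha<1$, and $w:=1$ if $\alpha=1$. Let $\widetilde\PP$ be the law under which the entries of $G$ are independent, with law $\nu$ in the first $m$ rows and law $\gamma_w$ in the others. By the law of large numbers and \eqref{gram}, applied to the two groups of rows, $\widetilde\PP(\mathcal A_r)\to1$. Furthermore,
\[
\frac{H(\widetilde\PP|\PP)}{mk}=H(\nu|\gamma)+\frac{N-m}{2m}(w-1-\log w)\longrightarrow I_\alpha(\nu).
\]
The entropy inequality $\log\PP(\mathcal A_r)\geq-\big(H(\widetilde\PP|\PP)+\log2\big)/\widetilde\PP(\mathcal A_r)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:fail}]
Constants in this proof are absolute. Let $N$ run through the powers of two, and let $O_0\in\mathrm O(N)$ be a normalized Walsh--Hadamard matrix, so that $\sqrt NO_0$ has entries $\pm1$. Fix a small $\delta>0$.

\textit{Step 1: A neighborhood of $O_0$.}
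Let $A$ be skew-symmetric, with independent $\mathcal N(0,\delta^2/N)$ entries above the diagonal. Let $Q$ be the law of $O:=O_0\ee^A$, conditioned on the event $\|A\|\leq3\delta$. This event has probability $1-o(1)$, and the exponential map is injective on it. In exponential coordinates, the density of Haar measure on this set varies by a factor $\ee^{O(N^2)}$, and so does the Gaussian density. Moreover the image of the set contains the operator norm ball of radius $\delta$ around $O_0$. By Szarek's covering estimate \cite{Sza98}, this ball has Haar measure at least $(c\delta)^{N^2/2}$. Consequently
\begin{equation}\label{Qdom}
\PP\geq(c\delta)^{N^2/2}\,Q .
\end{equation}

Under $Q$ we have $\|O-O_0\|\leq3\delta$, and so $\int(|x|-1)^2\dd L_X\leq9\delta^2$. We also need a fourth moment bound. Before conditioning, $\E\ee^A$ is a multiple of the identity by conjugation invariance, so $|\E X_e|\leq1$. The map $A\mapsto\ee^A$ is $1$-Lipschitz on skew-symmetric matrices in the Hilbert--Schmidt norm. Gaussian concentration then gives $\E X_e^4\leq C$. Hence, for a suitable absolute constant $C_1$, the set
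\[
\mathcal C:=\Big\{\nu:\ m_2(\nu)=1,\ m_4(\nu)\leq C_1,\ \int(|x|-1)^2\dd\nu\leq9\delta^2\Big\}
\]
satisfies $Q(L_X\in\mathcal C)\geq1/2$.

\textit{Step 2: Comparison with the entropy.}
The set $\mathcal C$ is $W_1$-compact. By \eqref{Qdom} and a finite covering argument, there is $\nu\in\mathcal C$ with
\[
\lim_{r\downarrow0}\limsup_N\frac1{N^2}\log\PP\big(W_1(L_X,\nu)<r\big)\geq-\frac12\log\frac1\delta-C .
\]
Since $|m_1(L_X)|\leq N^{-1/2}$, this $\nu$ has mean zero, and so $\nu\in\cP_*$.

If $\nu$ has no density, then $H(\nu|\gamma)=\infty$. Otherwise let $\zeta$ have law $\nu$. The differential entropy of $\zeta$ exceeds that of $|\zeta|$ by at most $\log2$, and $\var|\zeta|\leq9\delta^2$. The Gaussian maximizes entropy at a given variance, so $H(\nu|\gamma)\geq\log(1/\delta)-C$. In both cases the proposition follows once $\delta$ is small enough.
\end{proof}

\end{document}
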